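\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Ex}{E}
\DeclareMathOperator{\maxtwo}{max2}
\newcommand{\eps}{\epsilon}
\renewcommand{\tilde}{\widetilde}

\title{Mixture Selection from a First-Order Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han, and
Teng on \emph{mixture selection}, the task of choosing a probability vector $x$
to maximize $g(Ax)$. The theorem says that if $g$ is $\beta$-stable and
$c$-Lipschitz, then replacing $x$ by the empirical distribution of
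$s\ge 2\ln(2/\alpha)/\delta^2$ samples costs at most $\alpha\beta+c\delta$ in
expectation. The original proof is a short reduction to Hoeffding's inequality.

We prove the theorem from scratch, with the same constants. We keep the
reduction, and replace the exponential-moment argument underneath it by one
observation: a worst counterexample to the required tail bound could be made
worse by a small reweighting. Checking this takes the product rule and the fact
that a variable in $[-1,1]$ has variance at most $1$. Markov's inequality,
moment generating functions, and Hoeffding's lemma are not used. We also show
that the theorem implies the tail bound with its exact constant, so no cruder
tail estimate could take its place.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller who designs a lottery and a principal who shapes a posterior belief are
both choosing a point of the simplex. In each case the payoff often depends on
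that point only through a list of expected values, one for each agent or type.
Cheng et al.~\cite{CCDEHT15} isolated this common structure under the name
\emph{mixture selection}: for a fixed objective $g:[-1,1]^n\to[-1,1]$ and an
input matrix $A\in[-1,1]^{n\times m}$, maximize $g(Ax)$ over $x\in\Delta_m$.

Their main theorem concerns objectives which tolerate two kinds of error. A
\emph{Lipschitz} objective tolerates small errors in all of its inputs, and a
\emph{noise stable} objective tolerates arbitrary errors which strike each input
rarely. If $g$ has both properties, then any mixture can be replaced, at small
expected cost, by a sample whose size depends on neither $n$ nor $m$. This is
the source of their approximation schemes for lottery design and signaling.

A complete proof of the theorem has two parts. The first is a tail bound: each
entry of $Ax$ is unlikely to move far under sampling. The second is a hybrid
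argument of a few lines, which converts the tail bound into a bound on $g$. All
of the quantitative work is in the first part, which \cite{CCDEHT15} imports
from Hoeffding~\cite{Hoe63}. In this paper we simplify that part.

\subsection*{Our Results}

First, we give a self-contained proof of the main theorem
\cite[Theorem~2.5]{CCDEHT15}, with no change in its hypotheses or constants.
The approximation algorithm and the bi-criteria extension
\cite[Theorems~2.6 and~2.8]{CCDEHT15} come with it.

To see what is saved, recall the shortest proof of the tail bound previously
known to us (see \cite[Chapter~2]{BLM13}). One introduces a parameter $\lambda$,
applies Markov's inequality to the exponential of $\lambda$ times the sum, and
factors the moment generating function. One then proves Hoeffding's lemma, by
differentiating the logarithm of that function twice, recognizing the result as
the variance of an exponentially tilted distribution, bounding this variance,
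and integrating twice. Finally, one optimizes over $\lambda$. Of these steps we
retain only the variance bound, and argue as follows.

\begin{enumerate}
\item \textbf{Take the worst mixture}: Fix the threshold, and choose the
distribution which maximizes the ratio of the tail probability to the claimed
bound.
\item \textbf{Perturb it}: If the ratio exceeds $1$, move a little mass toward
larger values. The product rule and the variance bound show that the ratio goes
up, a contradiction.
\end{enumerate}

Second, we show that the theorem implies the tail bound, with no loss in the
exponent. Any proof of the theorem at full strength therefore yields this bound.
This converse is not needed for the proof itself.

We note the limits of the simplification. The hybrid argument is that of
\cite{CCDEHT15}, and we do not shorten it; the saving appears when both proofs
are written out in full. Also, we treat only i.i.d.\ samples from a finite set.
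That is all the theorem involves, but the classical method covers more.

\subsection*{Additional Discussion of Related Work}

Sparsifying a mixed strategy by sampling goes back to
Alth\"ofer~\cite{Alt94}, Lipton and Young~\cite{LY94}, and Lipton, Markakis, and
Mehta~\cite{LMM03}. Later work on public persuasion \cite{Xu20,CCG20,CG20}
adapts the sampling argument of \cite{CCDEHT15} to other objectives and other
notions of stability.

Tail bounds have many proofs, five of which are surveyed by
Mulzer~\cite{Mul18}. The combinatorial arguments of \cite{Chv79,IK10,LL14,MMR17}
give a relative-entropy bound for binary variables. To apply them here, one must
also pass to bounded variables and bound the relative entropy from below by a
quadratic. Steinke and Ullman~\cite{SU17} and Kuszmaul~\cite{Kus25} avoid moment
generating functions, but lose a constant factor in the exponent, and hence in
the number of samples.

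The closest relatives of our argument are the variance proof of Hoeffding's
lemma \cite[Lemma~2.2]{BLM13} and the likelihood-ratio and encoding arguments of
\cite{Che13,MMR17}, which compare the probability of each bad outcome under two
distributions. Our perturbation is the infinitesimal form of exponential
tilting. That it raises the mean at a rate equal to the variance is classical,
and is familiar from Fisher's theorem on natural selection~\cite{Fis30}.
Maximizing a tail probability over distributions is also an old idea; see
Hoeffding and Shrikhande~\cite{HS55}. What we add is the use of a first-order
condition on the ratio of the two sides of the inequality. We have not seen this
argument in print, though one so short may be folklore.

\section{Framework}\label{sec:framework}

In this section we recall the definitions of \cite{CCDEHT15} and prove their
theorem. We write $\Delta_m$ for the set of probability vectors on
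$[m]=\{1,\dots,m\}$, and $e_j$ for the $j$th standard basis vector. For
$x\in\Delta_m$ and a positive integer $s$, the \emph{empirical distribution of
$s$ samples from $x$} is the random vector
$\tilde x=\frac1s\sum_{\ell=1}^s e_{k_\ell}$, where $k_1,\dots,k_s$ are
independent with law $x$. As a running example we use $\maxtwo(t)$, the second
largest entry of $t$, which serves in \cite{CCDEHT15} as the revenue of a
second-price auction.

\subsection*{Lipschitz Continuity}

We call $g:[-1,1]^n\to[-1,1]$ \emph{$c$-Lipschitz} if
$|g(t)-g(t')|\le c\|t-t'\|_\infty$ for every $t$ and $t'$. For instance,
$\maxtwo$ is $1$-Lipschitz.

\subsection*{Noise Stability}

Stability limits the damage done by an adversary who controls a random set of
inputs. We write $t'\approx_R t$ when $t,t'\in[-1,1]^n$ agree outside the set
$R\subseteq[n]$.

\begin{definition}[Noise Stability]
A random set $R\subseteq[n]$ is \emph{$\alpha$-light} if $\Pr[i\in R]\le\alpha$
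for each $i$. For $\beta\ge0$, a function $g:[-1,1]^n\to[-1,1]$ is
\emph{$\beta$-stable} if
\[
\Ex_R\big[\inf\{g(t'):t'\approx_R t\}\big]\ \ge\ g(t)-\alpha\beta
\]
whenever $t\in[-1,1]^n$, $\alpha\in(0,1]$, and $R$ is $\alpha$-light.
\end{definition}

The events $i\in R$ need not be independent. Our example is $4$-stable: its
value can drop by at most $2$, and only if $R$ contains the position of one of
the top two entries.

\subsection*{Consequences of Noise Stability and Lipschitz Continuity}

We begin with a single row $a$ of the matrix. The next statement is a case of
Hoeffding's inequality. The idea of the proof is that a shift of mass toward
larger values of $a$ makes every bad sequence of samples more likely. The shift
also raises the mean, which loosens the claimed bound, but too slowly to
compensate.

\begin{lemma}\label{lem:tail}
Let $a\in[-1,1]^m$, $x\in\Delta_m$, and $\delta>0$. The empirical distribution
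$\tilde x$ of $s$ samples from $x$ satisfies
$\Pr[a\cdot\tilde x>a\cdot x+\delta]\le e^{-s\delta^2/2}$.
\end{lemma}

\begin{proof}
Put $\theta=a\cdot x+\delta$, and call a sequence $k\in[m]^s$ \emph{bad} if
$a_{k_1}+\dots+a_{k_s}>s\theta$. On the compact set
$K=\{y\in\Delta_m:a\cdot y\le\theta\}$, which contains $x$, define
\[
F(y)=\sum_{k\text{ bad}}F_k(y),
\qquad\text{where}\quad
F_k(y)=y_{k_1}\cdots y_{k_s}\,e^{s(\theta-a\cdot y)^2/2}.
\]
The claim is that $F(x)\le1$. If it fails, then a maximizer $y$ of $F$ on $K$
has $F(y)>1$. Its mean $\mu=a\cdot y$ is strictly below $\theta$, since
otherwise $F(y)$ would be a probability.

For small $\eta\ge0$, let $y_j(\eta)=y_j\,\big(1+\eta(a_j-\mu)\big)$. These
numbers are nonnegative and sum to $1$, and
\[
a\cdot y(\eta)=\mu+\eta v,
\qquad\text{where}\quad
v=\sum_j y_ja_j^2-\mu^2\le1.
\]
Thus $y(\eta)\in K$ for small $\eta$. By the product rule,
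\[
\frac{d}{d\eta}F_k(y(\eta))\Big|_{\eta=0}
=F_k(y)\left[\,\sum_{\ell=1}^s(a_{k_\ell}-\mu)\;-\;s(\theta-\mu)\,v\right].
\]
For bad $k$ the sum exceeds $s(\theta-\mu)$, so the bracket is positive. The
terms $F_k(y)$ of $F(y)$ are nonnegative and not all zero. Hence
$F(y(\eta))>F(y)$ for small $\eta>0$, contradicting the choice of $y$.
\end{proof}

The main theorem now follows by the hybrid argument of \cite{CCDEHT15}, which
charges large errors to stability and small ones to continuity.

\begin{theorem}\label{thm:main}
Suppose $g:[-1,1]^n\to[-1,1]$ is $\beta$-stable and $c$-Lipschitz. Let
$A\in[-1,1]^{n\times m}$, $x\in\Delta_m$, and $\alpha,\delta>0$. For every
positive integer $s\ge2\ln(2/\alpha)/\delta^2$, the empirical distribution
$\tilde x$ of $s$ samples from $x$ satisfies
\[
\Ex[g(A\tilde x)]\ \ge\ g(Ax)-\alpha\beta-c\delta.
\]
\end{theorem}

\begin{proof}
Write $t=Ax$, $\tilde t=A\tilde x$, and $R=\{i:|\tilde t_i-t_i|>\delta\}$.
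Lemma~\ref{lem:tail}, applied to row $i$ of $A$ and to its negative, gives
$\Pr[i\in R]\le2e^{-s\delta^2/2}\le\alpha$. So $R$ is $\min\{\alpha,1\}$-light.
Let $t'$ agree with $\tilde t$ on $R$ and with $t$ elsewhere. Then
$\|\tilde t-t'\|_\infty\le\delta$ and $t'\approx_R t$, so continuity and
stability give, in turn,
\begin{equation}\label{eq:hybrid}
\Ex[g(\tilde t)]\ \ge\ \Ex[g(t')]-c\delta\ \ge\ g(t)-\alpha\beta-c\delta.
\end{equation}
This is the asserted bound.
\end{proof}

As in \cite{CCDEHT15}, exhaustive search turns the theorem into an algorithm.

\begin{theorem}\label{thm:ptas}
Let $g,\alpha,\delta,s$ be as in Theorem~\ref{thm:main}, and suppose one
evaluation of $g$ takes time $T$. Given $A\in[-1,1]^{n\times m}$, one can
maximize $g(Ax)$ over $\Delta_m$ to within an additive $\alpha\beta+c\delta$,
deterministically and in time $n\cdot m^{O(s)}\cdot T$.
\end{theorem}

\begin{proof}
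Try the vector $\frac1s\sum_\ell e_{k_\ell}$ for each of the $m^s$ sequences
$k\in[m]^s$, and return the best. Its value is at least $\Ex[g(A\tilde x)]$ for
every $x\in\Delta_m$, so Theorem~\ref{thm:main} gives the guarantee.
\end{proof}

For $\beta,c\ge1$ and $\eps\in(0,1]$, the choice $\alpha=\eps/(2\beta)$ and
$\delta=\eps/(2c)$ gives error $\eps$ in time
$n\cdot m^{O(c^2\log(2\beta/\eps)/\eps^2)}\cdot T$. This is an additive
polynomial-time approximation scheme when $\beta$ and $c$ are constants, as they
are for $\maxtwo$.

\subsection*{A Bi-criteria Extension}

For discontinuous objectives, \cite{CCDEHT15} scores the sample by a more
lenient function. We call $h:[-1,1]^n\to[-1,1]$ a
\emph{$(\delta,\rho)$-relaxation} of $g$ if $h(u)\ge g(u')-\rho$ whenever
$\|u-u'\|_\infty\le\delta$.

\begin{theorem}\label{thm:bi}
In the setting of Theorem~\ref{thm:main}, drop the Lipschitz assumption, and let
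$h$ be a $(\delta,\rho)$-relaxation of $g$. Then
$\Ex[h(A\tilde x)]\ge g(Ax)-\alpha\beta-\rho$.
\end{theorem}

\begin{proof}
With $t$, $\tilde t$, and $t'$ as before, replace \eqref{eq:hybrid} by
$\Ex[h(\tilde t)]\ge\Ex[g(t')]-\rho\ge g(t)-\alpha\beta-\rho$.
\end{proof}

\section{Connection to Hoeffding's Inequality}\label{sec:converse}

Theorem~\ref{thm:main} bounds only an expectation, so one might hope that it is
weaker than Lemma~\ref{lem:tail}. In this section we show that it is not. We
recover a tail bound from the expected maximum of independent copies, as do
Steinke and Ullman~\cite{SU17}, and use the standard tensor-power trick to avoid
any loss in the constants.

\begin{prop}\label{prop:converse}
Fix $\kappa>0$. Theorem~\ref{thm:main} holds with the sample bound
$s\ge\kappa\ln(2/\alpha)/\delta^2$ if and only if Lemma~\ref{lem:tail} holds
with right-hand side $e^{-s\delta^2/\kappa}$.
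\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:main} gives the ``if'' direction. For the other,
fix $a,x,\delta,s$ as in the lemma, and put
\[
\theta=a\cdot x+\delta,\qquad
p=\Pr[a\cdot\tilde x>\theta],\qquad
q=e^{-s\delta^2/\kappa}.
\]
Suppose $p>q$. Among the finitely many values of $a\cdot\tilde x$, let $\theta'$
be the smallest one above $\theta$. For a positive integer $r$, let
$n=\lceil(pq)^{-r/2}\rceil$. As $r\to\infty$, we have $np^r\to\infty$ and
$nq^r\to0$.

Let $A$ have $n$ rows and a column for each $j\in[m]^n$, with $A_{i,j}=a_{j_i}$.
Let $z$ be the product of $n$ copies of $x$, and let $\tilde z$ be the empirical
distribution of $rs$ samples from $z$. Every entry of $Az$ equals $a\cdot x$.
The entries of $A\tilde z$ are independent, and each is an average of $r$
independent copies of $a\cdot\tilde x$. Each is therefore at least $\theta'$
with probability at least $p^r$, and their maximum $M$ satisfies
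$\Pr[M<\theta']\le(1-p^r)^n\to0$. Since $M\ge-1$, it follows that
$\liminf_{r\to\infty}\Ex[M]\ge\theta'$.

On the other hand, $g(t)=-\max_it_i$ is $1$-Lipschitz. It is also $2n$-stable,
because an $\alpha$-light set is nonempty with probability at most $n\alpha$.
Taking $\alpha=2q^r$ makes $\kappa\ln(2/\alpha)/\delta^2$ equal to $rs$, so the
assumed theorem gives $\Ex[M]\le\theta+4nq^r$. The right-hand side tends to
$\theta<\theta'$, a contradiction.
\end{proof}

\paragraph{Remarks}
It follows that the leading constant $2$ in the sample bound cannot be lowered.
Take $a=(-1,1)$, $x=(\frac12,\frac12)$, and $\delta=u/\sqrt s$, and let
$s\to\infty$. By the central limit theorem, any valid $\kappa$ satisfies
$\Pr[Z>u]\le e^{-u^2/\kappa}$ for a standard Gaussian $Z$ and all $u>0$. Since
$\Pr[Z>u]=e^{-(1+o(1))u^2/2}$ as $u\to\infty$, this forces $\kappa\ge2$.

\end{document}
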